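\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the characterization of functions with vanishing averages over products of disjoint sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hatami, Hatami and Li determined the integrable functions $f:[0,1]^m\to\C$ whose integral over $A_1\times\cdots\times A_m$ is zero whenever $A_1,\ldots,A_m$ partition $[0,1]$ into sets of prescribed measures. We give a short proof of their theorem. We replace partitions by fractional partitions, and read off both directions from the coefficients of one polynomial. The method also gives an elementary proof of a theorem of Janson on symmetric functions.
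\end{abstract}

\noindent{\sc Keywords:} fractional partitions, generalized Walsh expansion, quasi-randomness.

\section{Introduction}

Let $\alpha_1,\ldots,\alpha_m\in(0,1)$ have sum $1$. Janson and S\'os~\cite[Problem 4.5]{JS} asked for a description of the integrable functions $f:[0,1]^m\to\C$ such that
\begin{equation}\label{eq:main}
\int_{A_1\times\cdots\times A_m}f=0
\end{equation}
whenever $A_1,\ldots,A_m$ partition $[0,1]$ and $A_i$ has measure $\alpha_i$. Hatami, Hatami and Li~\cite{HHL} gave a complete answer in terms of the generalized Walsh expansion of $f$. The purpose of this note is to give a simpler proof of their result, which is stated as Theorem~\ref{thm:main}.

The question comes from the theory of quasi-random graphs~\cite{Tho,CGW}. Let $H$ be a graph on $\{1,\ldots,m\}$, split the vertices of a large graph into classes of proportions $\alpha_1,\ldots,\alpha_m$, and count the copies of $H$ whose $i$-th vertex lies in the $i$-th class. Suppose that along a graph sequence converging to a graphon $W$, all these counts agree asymptotically with those of a random graph of density $p$. Then \eqref{eq:main} holds for
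$$f(x)=\prod_{ij\in E(H)}W(x_i,x_j)-p^{|E(H)|},$$
and one would like to conclude that $W=p$. Wang, Wang and Yue~\cite{WWY} recently determined when this conclusion is valid, quoting Theorem~\ref{thm:main} as one of their ingredients.

For symmetric $f$, the question had been answered by Janson and S\'os~\cite[Section 4]{JS}; Shapira and Yuster~\cite{SY} treated a discrete counterpart through the ranks of intersection matrices. More recently, Janson~\cite{Jan} used representation theory to handle symmetric $f\in L^2$, also when sets are repeated in the product. These results do not cover non-symmetric functions, and the only earlier proof of the full theorem that we know is the original one. That proof exchanges small intervals between the parts of a partition and applies the Lebesgue differentiation theorem repeatedly. It treats the levels of the Walsh expansion by downward induction. At each level it obtains signed sums over bijections and subsets, from which the relevant terms are isolated by two separate combinatorial arguments.

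We keep from~\cite{HHL} the Walsh expansion and the idea of perturbing a partition, but we perturb at a different point. Condition \eqref{eq:main} extends to \emph{fractional} partitions (Lemma~\ref{lem:round}), and among these is the constant one, $(\alpha_1,\ldots,\alpha_m)$. Around this point, the Taylor expansion of the integral is given term by term by the Walsh expansion of $f$. Eliminating one of the parts then yields an identity (Lemma~\ref{lem:identity}) whose terms are exactly the conditions of the theorem. No differentiation theorem, induction or sum over permutations is needed.

As a second application, in Section~\ref{sec:sym} we prove Janson's characterization for all integrable symmetric functions, without representation theory. The proof of the main theorem does not depend on that section.

\section{Notations and Preliminary Results}

Sets and functions are measurable, and functions that agree almost everywhere are identified. An integral with no indicated domain is over $[0,1]$ or $[0,1]^m$, with Lebesgue measure. Write $[m]=\{1,\ldots,m\}$, and let $\B$ be the space of bounded real functions on $[0,1]$. For $S\subseteq[m]$ and functions $h_i\in\B$, put
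$$\alpha(S):=\prod_{i\in S}\alpha_i,\qquad h_S(x):=\prod_{i\in S}h_i(x_i),$$
where empty products equal $1$. An \emph{$\alpha$-partition} is a partition of $[0,1]$ into sets $A_i$ of measures $\alpha_i$. A \emph{fractional $\alpha$-partition} is a family of functions $u_i:[0,1]\to[0,1]$ with $\sum_i u_i=1$ and $\int u_i=\alpha_i$.

We need two standard facts about testing against products.

\begin{lemma}\label{lem:test}
Let $G:[0,1]^m\to\C$ be an integrable function of the coordinates in $S$ alone.
\begin{itemize}
\item[(a)] If $\int Gh_S=0$ for all $h\in\B^S$, then $G=0$.
\item[(b)] Let $i,j\in S$ be distinct. Then $\int Gh_S=0$ for all $h\in\B^S$ with $h_i=h_j$ if and only if $G$ changes sign when $x_i$ and $x_j$ are exchanged.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The complex measure on $[0,1]^S$ with density $G$ vanishes on every box, so it is zero.

(b) With the other functions fixed, $b(h_i,h_j):=\int Gh_S$ is a bilinear form. It vanishes on the diagonal if and only if $b(h_i,h_j)+b(h_j,h_i)$ is identically zero. The latter expression equals $\int(G+G')h_S$, where $G'$ is $G$ with $x_i$ and $x_j$ exchanged. Now apply (a).
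\end{proof}

\subsection{Generalized Walsh Expansion}

The following decomposition goes back to Hoeffding~\cite{Hoe}.

\begin{definition}
The \emph{(generalized) Walsh expansion} of an integrable $f:[0,1]^m\to\C$ is the decomposition $f=\sum_{S\subseteq[m]}F_S$ in which each $F_S$ is an integrable function of the coordinates in $S$ alone, and $\int_0^1F_S\,dx_i=0$ for all $i\in S$.
\end{definition}

To see that it exists and is unique, let $M_i$ denote integration over $x_i$. The operators $\prod_{i\in S}(1-M_i)\prod_{i\notin S}M_i$ sum to the identity, and applying them to $f$ gives such a decomposition. Applied to any such decomposition, the operator indexed by $S$ returns its term $F_S$.

\section{Main Results}

\begin{theorem}[Main Theorem, {\cite[Theorem 3.1]{HHL}}]\label{thm:main}
Suppose that $\alpha_1,\ldots,\alpha_m\in(0,1)$ have sum $1$, and let $f:[0,1]^m\to\C$ be integrable, with Walsh expansion $\sum_SF_S$. Then \eqref{eq:main} holds for every $\alpha$-partition if and only if the following three conditions hold.
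\begin{itemize}
\item[(i)] $F_\emptyset=0$.
\item[(ii)] Whenever $|S|\ge2$, exchanging any two coordinates in $S$ changes the sign of $F_S$.
\item[(iii)] For every $\ell\in[m]$ and every nonempty $S\subseteq[m]\setminus\{\ell\}$,
$$\frac{F_S(x)}{\alpha(S)}=\sum_{i\in S}\frac{F_{S_i}(x^{(i)})}{\alpha(S_i)}.$$
Here $S_i:=(S\setminus\{i\})\cup\{\ell\}$, and $x^{(i)}$ is $x$ with the entries $x_i$ and $x_\ell$ exchanged.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:main}.

\begin{remark}
As observed in~\cite{HHL}, the theorem also covers disjoint sets with $\sum_i\alpha_i<1$. Add a dummy variable $x_{m+1}$ for the unused part of $[0,1]$. All Walsh components involving $m+1$ vanish, so (i) and (iii) with $\ell=m+1$ give $f=0$. This is \cite[Lemma 4.6]{JS}.
\end{remark}

The second theorem concerns symmetric functions, and allows a set to occur several times in the product.

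\begin{theorem}\label{thm:sym}
Let $\alpha_1,\ldots,\alpha_r\in(0,1)$ have sum $1$, and let $m_1,\ldots,m_r\ge0$ be integers with sum $m$. Let $E_k(z)$ be the coefficient of $t^k$ in $\prod_{j=1}^r(1+tz_j)^{m_j}$, and let $K$ be the set of $k\in[m]$ for which $E_k$ vanishes on the hyperplane $\{z\in\R^r:\sum_j\alpha_jz_j=0\}$. For a symmetric integrable $f:[0,1]^m\to\C$, we have
$$\int_{A_1^{m_1}\times\cdots\times A_r^{m_r}}f=0$$
for every $\alpha$-partition $A_1,\ldots,A_r$ if and only if $F_S=0$ whenever $|S|\notin K$.
\end{theorem}

The case $r=2$ is proved in~\cite[Section 5]{HHL}. For $f\in L^2$ and general $r$ the result is due to Janson~\cite{Jan}; our formulation follows~\cite[Section 2]{WWY}.

\subsection{Proof Technique: Fractional partitions}

The next lemma is a form of the familiar fact that partitions are weak-$*$ dense among fractional partitions; compare the purification theorem of Dvoretzky, Wald and Wolfowitz~\cite{DWW}. Testing against functions instead of sets is also familiar in this subject. Mean-zero test functions appear in~\cite[Section 4]{JS}, and test functions are combined with polarization in~\cite{Jan,Yue}.

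\begin{lemma}\label{lem:round}
If an integrable $f$ satisfies \eqref{eq:main} for every $\alpha$-partition, then $\int fu_{[m]}=0$ for every fractional $\alpha$-partition $u_1,\ldots,u_m$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Since step functions are dense in $L^1$, there are a partition $\mathcal I$ of $[0,1]$ into finitely many intervals and a function $\varphi$, constant on each box $I_1\times\cdots\times I_m$ with $I_1,\ldots,I_m\in\mathcal I$, such that $\|f-\varphi\|_1\le\varepsilon$.

Cut each $I\in\mathcal I$ into $m$ intervals of lengths $\int_Iu_1,\ldots,\int_Iu_m$, and let $A_i$ be the union of the $i$-th pieces. This is an $\alpha$-partition, and $\int_I\one_{A_i}=\int_Iu_i$ for all $I$ and $i$. Hence $w:=u_{[m]}-\one_{A_1\times\cdots\times A_m}$ has integral zero on each of the boxes, and so $\int\varphi w=0$. As $|w|\le1$, condition \eqref{eq:main} gives
\[
\Big|\int fu_{[m]}\Big|=\Big|\int fw\Big|=\Big|\int(f-\varphi)w\Big|\le\varepsilon.\qedhere
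\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $G_S:=F_S/\alpha(S)$. Fix any $\ell\in[m]$, and for $S\subseteq[m]\setminus\{\ell\}$ put
$$D_S(x):=G_S(x)-\sum_{i\in S}G_{S_i}(x^{(i)}).$$
This is a function of the coordinates in $S$ alone, and $D_\emptyset=F_\emptyset$. Thus (i) and (iii), for this $\ell$, say precisely that every $D_S$ is zero. Both directions of the theorem come from the following identity.

\begin{lemma}\label{lem:identity}
Let $h_1,\ldots,h_m\in\B$ satisfy $\sum_ih_i=0$, and put $u_i:=\alpha_i+h_i-\int h_i$. Then
\begin{equation}\label{eq:identity}
\frac1{\alpha([m])}\int fu_{[m]}
=\sum_{S\not\ni\ell}\int D_Sh_S
-\sum_{S\not\ni\ell}\ \sum_{i\in S}\int G_{S\cup\{\ell\}}(x)\,h_S(x)\,h_i(x_\ell)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Consider $\int F_Tu_{[m]}$ for $T\subseteq[m]$. Each coordinate $i\notin T$ contributes the factor $\int u_i=\alpha_i$. For $i\in T$ we may replace $u_i$ by $h_i$, because they differ by a constant and $\int_0^1F_T\,dx_i=0$. Summing over $T$, we get
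\begin{equation}\label{eq:taylor}
\frac1{\alpha([m])}\int fu_{[m]}=\sum_{T\subseteq[m]}\int G_Th_T.
\end{equation}
For each $T\ni\ell$, substitute $h_\ell=-\sum_{i\ne\ell}h_i$. This produces, for every $i\ne\ell$, the term
$$-\int G_T(x)\,h_{T\setminus\{\ell\}}(x)\,h_i(x_\ell)\,dx.$$
The terms with $i\in T$ form the double sum in \eqref{eq:identity}, with $S=T\setminus\{\ell\}$. The pairs $(T,i)$ with $i\notin T$ correspond bijectively, through $T=S_i$, to the pairs $(S,i)$ with $\ell\notin S$ and $i\in S$. For these, exchanging the variables $x_i$ and $x_\ell$ turns the term into $-\int G_{S_i}(x^{(i)})h_S(x)\,dx$. Together with the terms of \eqref{eq:taylor} with $\ell\notin T$, they form $\sum_{S\not\ni\ell}\int D_Sh_S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, the ``if'' part}

Given an $\alpha$-partition, take $h_i=\one_{A_i}-\alpha_i$, so that $\sum_ih_i=0$ and $u_i=\one_{A_i}$. The first sum in \eqref{eq:identity} vanishes by (i) and (iii). The double sum vanishes by (ii) and Lemma~\ref{lem:test}(b). This proves \eqref{eq:main}.

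\subsection{Proof of Theorem~\ref{thm:main}, the ``only if'' part}

Choose arbitrary $h_j\in\B$ and $t_j\in\R$ for $j\ne\ell$. Apply Lemma~\ref{lem:identity} to the functions $t_jh_j$, with $-\sum_{j\ne\ell}t_jh_j$ in position $\ell$. The resulting $u_i$ have sum $1$ and integrals $\alpha_i$, and they are positive when the $t_j$ are small. By Lemma~\ref{lem:round}, writing $t^S:=\prod_{j\in S}t_j$, we therefore have
$$\sum_{S\not\ni\ell}t^S\int D_Sh_S
-\sum_{S\not\ni\ell}\ \sum_{i\in S}t_i\,t^S\int G_{S\cup\{\ell\}}(x)\,h_S(x)\,h_i(x_\ell)\,dx=0$$
for all $t$ near the origin of $\R^{m-1}$. The monomials here are pairwise distinct: $S$ records which variables occur, and $i$ records which one, if any, is squared. Hence each of the integrals is zero, for every choice of the $h_j$.

By Lemma~\ref{lem:test}(a), every $D_S$ is zero. By Lemma~\ref{lem:test}(b), $G_{S\cup\{\ell\}}$ changes sign when $x_\ell$ is exchanged with $x_i$, for any $i\in S$. Since $\ell$ was arbitrary, the first conclusion is (i) and (iii), and the second is (ii). \qed

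\section{Proof of Theorem~\ref{thm:sym}}\label{sec:sym}

Let $c:[m]\to[r]$ be the nondecreasing map that takes the value $j$ exactly $m_j$ times. The domain of integration is then $\prod_iA_{c(i)}$, and $E_k(z)=\sum_{|S|=k}\prod_{i\in S}z_{c(i)}$. By uniqueness of the Walsh expansion, $F_{[k]}$ is symmetric in its $k$ variables, and every $F_S$ with $|S|=k$ is obtained from it by renaming them. Given $v_1,\ldots,v_r\in\B$, we can thus define a linear functional $L$ on polynomials of degree at most $m$ by
$$L(z_{j_1}\cdots z_{j_k}):=\int F_{[k]}(x)\,v_{j_1}(x_1)\cdots v_{j_k}(x_k)\,dx.$$
Put $u_j:=\alpha_j(1+v_j-\int v_j)$ and $C:=\prod_j\alpha_j^{m_j}$. The computation that gave \eqref{eq:taylor} now gives
\begin{equation}\label{eq:sym}
\frac1C\int f(x)\prod_{i=1}^mu_{c(i)}(x_i)\,dx=\sum_{S\subseteq[m]}\int F_S(x)\prod_{i\in S}v_{c(i)}(x_i)\,dx=\sum_{k=0}^mL(E_k).
\end{equation}

For the ``if'' part, take $v_j=\one_{A_j}/\alpha_j-1$. Then $u_j=\one_{A_j}$ and $\sum_j\alpha_jv_j=0$, so $L$ vanishes on the multiples of $\sum_j\alpha_jz_j$. If $k\in K$, then $E_k$ is such a multiple, and if $k\notin K$, then $F_{[k]}=0$. Hence \eqref{eq:sym} is zero.

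For the ``only if'' part, the left side of \eqref{eq:sym} vanishes whenever $u_1,\ldots,u_r$ is a fractional $\alpha$-partition. Indeed, the proof of Lemma~\ref{lem:round} applies with each interval cut into $r$ pieces and with $w(x)=\prod_iu_{c(i)}(x_i)-\prod_i\one_{A_{c(i)}}(x_i)$. Let $k\in\{0,\ldots,m\}\setminus K$, and choose $a\in\R^r$ with $\sum_j\alpha_ja_j=0$ and $E_k(a)\ne0$; for $k=0$, note that $E_0=1$. For $g\in\B$ and small real $t$, the choice $v_j=ta_jg$ gives a fractional $\alpha$-partition. Taking the coefficient of $t^k$ in \eqref{eq:sym}, we find
$$E_k(a)\int F_{[k]}(x)\,g(x_1)\cdots g(x_k)\,dx=0.$$
Now set $g=s_1h_1+\cdots+s_kh_k$ with $h_i\in\B$, and take the coefficient of $s_1\cdots s_k$. By symmetry this gives $k!\int F_{[k]}h_{[k]}=0$, so $F_{[k]}=0$ by Lemma~\ref{lem:test}(a). \qed

\section{Concluding Remarks}

The proof accounts for the form of Theorem~\ref{thm:main}. The expression \eqref{eq:taylor} has degree at most one in each $h_i$, so after $h_\ell$ is eliminated only three kinds of monomials can occur. The constant term gives (i), the monomials with one squared variable give (ii), and the remaining square-free monomials give (iii).

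The hypothesis \eqref{eq:main} enters only through Lemma~\ref{lem:round}. It is therefore enough to assume it for partitions whose parts are finite unions of intervals, while the ``if'' part gives it for all measurable partitions.

\end{document}
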